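\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=20mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\R_{\le r}^{m\times n}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ppgd}{\mathrm{P}^2\mathrm{GD}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\skw}{skew}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
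\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Random initialization and Bouligand stationarity in low-rank optimization: almost sure convergence of alternating descent and failure of projected projected-gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the minimization of a smooth function over the real matrices of rank at most $r$. The classic descent methods for this problem can converge to a rank-deficient point that is not Bouligand stationary, an event called an apocalypse. Whether randomization removes apocalypses is shown to depend on the method. For every twice continuously differentiable semialgebraic cost function, alternating retraction-free descent, with a random initial point and random initial step sizes for its line search, almost surely converges to a Bouligand stationary point whenever its iterates are bounded. It needs neither rank reductions nor singular value decompositions. The Riemannian gradient flow has the same property. In contrast, projected projected-gradient descent, the standard discretization of that flow, can follow an apocalypse from an open set of initial points, for all step sizes in an interval. This happens for quadratic functions whose Hessian is arbitrarily close to the identity and whose minimizer has rank $r$. It happens with probability arbitrarily close to one when the method starts from a truncated noisy observation of the minimizer.
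\medskip

\noindent\textbf{Keywords:} low-rank optimization, determinantal variety, Bouligand stationarity, apocalypse, random initialization, Riemannian gradient descent, Lyapunov exponent.
\medskip

\noindent\textbf{Mathematics Subject Classification:} 14M12, 14P10, 37N40, 65K10, 90C26.
\end{abstract}

\section{Introduction}
Matrix sensing, matrix completion, and weighted low-rank approximation are instances of the problem
\begin{equation}\label{eq:P}
\min_{X\in\V}f(X),\qquad \V:=\{X\in\R^{m\times n}\mid\rank X\le r\},
\end{equation}
where $0<r<\min\{m,n\}$ and, throughout this paper, $f:\R^{m\times n}\to\R$ is of class $C^2$. The matrices of rank $r$ form the smooth part $\M$ of the feasible set, a manifold of dimension $d:=(m+n-r)r$. The Riemannian gradient and Hessian of $f|_\M$ are denoted by $\grad f$ and $\hess f$.

\subsection{Stationarity and apocalypses}
A feasible point $X$ is \emph{Bouligand stationary (B-stationary)} if $\ip{\nabla f(X)}{Z}\ge0$ for every $Z$ in the tangent cone to $\V$ at $X$. This means $\grad f(X)=0$ if $\rank X=r$, and $\nabla f(X)=0$ if $\rank X<r$ \cite{SU}. A sequence in $\M$ along which $\grad f$ tends to zero can therefore converge to a point that is not B-stationary. Levin, Kileel, and Boumal \cite{LKB} call this an \emph{apocalypse}. For example, let $r=1$ and $f(X)=\frac12\norm{X-\diag(0,1)}^2$. From $\diag(1,0)$, steps along $-\grad f$ only rescale the iterate, and lead to the nonstationary point $0$.

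\subsection{State of the art}
Schneider and Uschmajew \cite{SU} analyzed two line-search methods for \eqref{eq:P}. The first is projected projected-gradient descent ($\ppgd$), which on $\M$ is the usual Riemannian gradient descent \cite{Van,WCCL}. Given $X\in\M$ and parameters $\beta,c\in(0,1)$, it chooses an initial step size $\alpha\in[\ua,\oa]$, computes a rank-$r$ truncated singular value decomposition (SVD) $X_+$ of $X-\alpha\grad f(X)$, and multiplies $\alpha$ by $\beta$ until
\begin{equation}\label{eq:armijo}
f(X_+)\le f(X)-c\alpha\norm{\grad f(X)}^2.
\end{equation}
The second is retraction-free descent (RFD). It moves along straight lines by fixing either the row space or the column space, whichever leaves the larger projected gradient. Both methods can follow apocalypses \cite{LKB,OA23}.

Several remedies guarantee B-stationary accumulation points from every initial point. Olikier, Gallivan, and Absil \cite{OGA} add to $\ppgd$ either a rank reduction mechanism or occasional steps of projected gradient descent (PGD). PGD is itself safe \cite{OW}, but needs a large truncated SVD. Rank reductions also repair RFD \cite{OA23,OA24}. Another remedy is to leave the variety for a smooth parametrization such as $(L,R)\mapsto LR^\top$, where second-order methods apply \cite{HLB,LKB}, as does the theory of saddle avoidance \cite{Lee,MB}. However, gradient descent on the factors slows down at ill-conditioned matrices, and the scaling that corrects this \cite{TW,TMC} makes the iteration singular again.

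The published apocalypses start from specially structured points, and \cite[\S9]{OGA} asks how often such failures arise. Hou, Li, and Zhang \cite{HLZ21} conjectured, in their study of $f(X)=\frac12\norm{X-A}^2$, that the initial points from which Riemannian gradient descent fails form a null set. They proved this for positive-semidefinite matrices and limits of rank $r-1$, for the gradient flow and for gradient descent with a varying step size; see \cite{HLZ20} for related results under assumptions on the trajectory. Alternating methods have been analyzed from a random start for particular functions, such as rank-one matrix sensing \cite{LS}. For general $f$, the stable manifold theorem does not apply, because the iteration maps are not even continuous at the points to be avoided.

\subsection{Contribution}
This paper proves the three results in the last column of Table~\ref{tab}. A \emph{random point} of $\M$ is one whose law is absolutely continuous with respect to the Riemannian volume.

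\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
\emph{Method} & \emph{Safe from every point} & \emph{Almost surely safe}\\
\hline
PGD and the methods of \cite{OGA,OA23,OA24} & yes & yes\\
RFD & no & open\\
ARFD (Algorithm~\ref{algo}) & no & yes (Theorem~\ref{thm:arfd})\\
Riemannian gradient flow & no & yes (Theorem~\ref{thm:flow})\\
$\ppgd$ & no & no (Theorem~\ref{thm:fail})\\
\hline
\end{tabular}
\caption{``Safe'' means that bounded trajectories accumulate only at B-stationary points, for every semialgebraic $f$ of class $C^2$.}
\label{tab}
\end{table}

The first result concerns \emph{alternating retraction-free descent} (ARFD), which fixes the row space and the column space in turn. This is the scaled alternating steepest descent of Tanner and Wei \cite{TW} with an Armijo line search. Its initial step sizes are drawn from an arbitrary interval, however short. Almost surely, a bounded run converges to a B-stationary point (Theorem~\ref{thm:arfd}). If the steps are short enough to make backtracking unnecessary, strict saddle points are avoided too (Theorem~\ref{thm:second}). This yields global convergence in matrix sensing (Corollary~\ref{cor:rip}).

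The proof of Theorem~\ref{thm:arfd} constructs no stable manifold. It shows that, along an apocalypse, the derivative of the $k$th iterate with respect to the initial point grows faster than every exponential, which real algebraic geometry allows only on a null set. The idea of bounding such growth by algebraic degree comes from Gromov \cite{Gro} and Yomdin \cite{Yom}. Generic step sizes were used to exclude degeneracies in smooth saddle avoidance by Mu\c{s}at and Boumal \cite{MB}.

The second result answers the question of \cite{HLZ21} in continuous time on $\M$, for all analytic or semialgebraic functions and limits of every rank (Theorem~\ref{thm:flow}). It relies on the fact that $\M$ is a minimal submanifold \cite{BCH,Koz}.

The third result is that $\ppgd$ does not inherit this property from its flow (Theorem~\ref{thm:fail}). The property conjectured in \cite{HLZ21} fails for quadratic functions whose Hessian is arbitrarily close to the identity. On these instances, ARFD with the same parameters almost surely finds the global minimizer.

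\subsection{Organization of the paper}
Section~\ref{sec:pre} collects known facts. Sections~\ref{sec:arfd}, \ref{sec:flow}, and~\ref{sec:fail}, which can be read independently, treat ARFD, the gradient flow, and $\ppgd$. Section~\ref{sec:end} lists open questions.

\section{Elements of differential and real algebraic geometry}\label{sec:pre}
Matrices carry the Frobenius norm $\norm{\cdot}$, and $\norm{\cdot}_2$ is the spectral norm. Other linear maps carry the operator norm. For $X\in\M$, let $P_X:=XX^\dagger$ and $Q_X:=X^\dagger X$ be the projectors onto its column and row spaces, and let $P_X^\perp:=I-P_X$ and $Q_X^\perp:=I-Q_X$. The projector onto the tangent space $T_X$ is $\PT_XZ:=Z-P_X^\perp ZQ_X^\perp$, and $\grad f(X)=\PT_X\nabla f(X)$. For $Z\in T_X$,
\begin{equation}\label{eq:dproj}
\mathrm DP_X[Z]=P_X^\perp ZX^\dagger+(P_X^\perp ZX^\dagger)^\top,\qquad
\mathrm DQ_X[Z]=X^\dagger ZQ_X^\perp+(X^\dagger ZQ_X^\perp)^\top.
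\end{equation}
Consequently \cite{Van}, with $N:=P_X^\perp\nabla f(X)Q_X^\perp$,
\begin{equation}\label{eq:hess}
\hess f(X)[Z]=\PT_X\nabla^2f(X)[Z]+\mathcal W_XZ,\qquad
\mathcal W_XZ:=NZ^\top X^{\dagger\top}+X^{\dagger\top}Z^\top N.
\end{equation}
The nonzero eigenvalues of $\mathcal W_X$ come in pairs $\pm\sigma_k(N)/\sigma_l(X)$. Thus $\tr\mathcal W_X=0$, which is the minimality of $\M$, and the extreme eigenvalues are $\pm\norm{N}_2/\sigma_r(X)$.

Proposition~\ref{prop:KL} is used to prove that trajectories converge; compare \cite{SU}.

\begin{proposition}\label{prop:KL}
Let $f$ be semialgebraic or real analytic, $\bar f\in\R$, and $R>0$. There exist $\varepsilon>0$ and a function $\varphi(t)=Ct^\vartheta$, with $C>0$ and $\vartheta\in(0,1]$, such that $\varphi'(f(X)-\bar f)\norm{\grad f(X)}\ge1$ for all $X\in\M$ with $\norm X\le R$ and $0<f(X)-\bar f<\varepsilon$.
\end{proposition}
\begin{proof}
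Such an inequality holds on bounded sets for $g(U,V):=f(UV^\top)$, by the \L ojasiewicz inequality \cite{Kur}. At a balanced factorization of $X$, it holds that $\norm{\nabla g}\le2\norm X_2^{1/2}\norm{\grad f(X)}$.
\end{proof}

Propositions~\ref{prop:remez} and~\ref{prop:bpr} are used in Section~\ref{sec:arfd}. Let $\norm p_\infty:=\max_{\alpha\in[0,\oa]}\norm{p(\alpha)}$.

\begin{proposition}[Markov and Remez inequalities {\cite[\S5.1]{BE}}]\label{prop:remez}
Let $p\ne0$ be a polynomial of degree at most $D\ge1$ with values in a normed space. Then $\norm{p'}_\infty\le2D^2\norm p_\infty/\oa$. Moreover, the set of $\alpha\in[0,\oa]$ with $\norm{p(\alpha)}\le\varepsilon\norm p_\infty$ has measure at most $4\oa\varepsilon^{1/D}$.
\end{proposition}

The vector-valued statement follows from the scalar one by applying a norming functional.

\begin{proposition}[\cite{BPR}]\label{prop:bpr}
A subset of $\R^N$ defined by a Boolean combination of sign conditions on $s$ polynomials of degree at most $D$ has at most $5^sD(2D-1)^{N-1}$ connected components.
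\end{proposition}

\section{ARFD and its convergence analysis}\label{sec:arfd}
Define $G_i(X):=-\nabla f(X)Q_X$ if $i$ is even, and $G_i(X):=-P_X\nabla f(X)$ if $i$ is odd. Then $X+\alpha G_i(X)\in\V$ for all $\alpha$, and $\ip{\nabla f(X)}{G_i(X)}=-\norm{G_i(X)}^2$. ARFD is defined as Algorithm~\ref{algo}.

\begin{algorithm}[H]
\caption{ARFD on $\V$}\label{algo}
\begin{algorithmic}[1]
\Require $0<\ua<\oa<\infty$, $\beta,c\in(0,1)$, and $X_0\in\M$.
\For{$i=0,1,2,\dots$}
\State Draw $\omega_i$ uniformly from $[\ua,\oa]$, independently of $X_0,\omega_0,\dots,\omega_{i-1}$, and set $\alpha_i\gets\omega_i$;
\While{$f(X_i+\alpha_iG_i(X_i))>f(X_i)-c\alpha_i\norm{G_i(X_i)}^2$}
\State $\alpha_i\gets\beta\alpha_i$;
\EndWhile
\State $X_{i+1}\gets X_i+\alpha_iG_i(X_i)$;
\EndFor
\end{algorithmic}
\end{algorithm}

If $X_i=LV^\top$ with $V^\top V=I_r$, an even iteration replaces $L$ with $L-\alpha_i\nabla f(X_i)V$. One thin QR factorization then prepares the next iteration. In this section, $f$ is semialgebraic.

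Proposition~\ref{prop:conv} is a standard consequence of Proposition~\ref{prop:KL}. It leaves apocalypses as the only way for a bounded run to fail.

\begin{proposition}\label{prop:conv}
Let ARFD generate a bounded sequence in $\M$. Then the number of backtracking steps per iteration is bounded, the sequence converges, and $\grad f(X_i)\to0$.
\end{proposition}
\begin{proof}
All trial points lie in a ball on which $\nabla f$ has a Lipschitz constant $L$. Every $\alpha\le2(1-c)/L$ is accepted, which proves the first claim. Let $s_i:=\norm{X_{i+1}-X_i}$. Then $\norm{G_i(X_i)}\le Cs_i$ and $f(X_i)-f(X_{i+1})\ge cs_i^2/\oa$. If $i$ is odd, then $Q_{X_i}=Q_{X_{i-1}}$, so $\norm{\nabla f(X_i)Q_{X_i}}\le Cs_{i-1}$. The even case is symmetric. Hence $\norm{\grad f(X_i)}\le C(s_{i-1}+s_i)$.

Let $\bar f:=\lim f(X_i)$. If this value is attained, the sequence is eventually constant. Otherwise, set $\Delta_i:=\varphi(f(X_i)-\bar f)-\varphi(f(X_{i+1})-\bar f)$. For large $i$, Proposition~\ref{prop:KL} and the concavity of $\varphi$ give $s_i^2\le C\Delta_i(s_{i-1}+s_i)$. Thus $s_i\le C\Delta_i+(s_{i-1}+s_i)/4$, and $\sum s_i<\infty$.
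\end{proof}

\subsection{The derivative of the iterates}
Almost every point of $\M$ has an invertible leading $r$-by-$r$ block, and is then a rational function of the vector $x\in\R^d$ of its entries in the first $r$ rows or columns. To show that an event has probability zero for every random $X_0$, it suffices to consider $x$ uniformly distributed in an arbitrary unit cube. This is assumed from now on.

The line search is handled by considering all its possible outcomes. Fix an integer $R\ge1$. For every \emph{word} $w\in\{0,\dots,R\}^k$, define $X_1,\dots,X_k$ using the step sizes $\alpha_i:=\beta^{w_i}\omega_i$ and no line search. Let $J_i:\R^d\to\R^{m\times n}$ be the derivative of $X_i$ with respect to $x$, the step sizes being fixed. Then
\[
J_{i+1}=J_i(\alpha_i),\qquad J_i(\alpha):=J_i+\alpha\mathcal B_iJ_i,\qquad\mathcal B_i:=\mathrm DG_i(X_i)\circ\PT_{X_i}.
\]
The exterior powers $\wedge^r(X_i+\alpha G_i(X_i))$ and $\wedge^dJ_i(\alpha)$ are polynomials in $\alpha$, and a nonzero polynomial almost surely does not vanish at $\alpha_i$. By induction, almost surely, $X_i\in\M$ and $J_i$ is an isomorphism onto $T_{X_i}$, for all $R$, all words, and all $i$.

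Lemma~\ref{lem:upper} states that $J_k$ grows at most exponentially. It uses the randomness of $X_0$.

\begin{lemma}\label{lem:upper}
There exists $C>0$ such that, almost surely, $\log\norm{J_k}\le Ck$ for all large $k$ and all words of length $k$ with $\norm{X_k}\le R$.
\end{lemma}
\begin{proof}
Fix the step sizes and all coordinates of $x$ but one, called $\xi$. Let $\phi(\xi)$ be an entry of $X_k$. It is $C^1$ on the open set where $X_0,\dots,X_k$ are defined and have rank $r$. The maps $(X,\alpha)\mapsto X+\alpha G_i(X)$ are semialgebraic, and there are only two of them. Thus, for each $y\in\R$, the tuples $(\xi,X_0,\dots,X_k)$ with $\phi(\xi)=y$ form a set defined by $O(k)$ polynomials of bounded degree in $O(k)$ variables. Each solution with $\phi'(\xi)\ne0$ is an isolated point of this set. By Proposition~\ref{prop:bpr}, there are at most $C_1^k$ such solutions. The area formula gives
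\[
\int_{\{|\phi|\le R\}}|\phi'|\,d\xi=\int_{-R}^R\#\{\xi\mid\phi(\xi)=y,\ \phi'(\xi)\ne0\}\,dy\le2RC_1^k.
\]
Integrating over the other variables and summing over the entries of $J_k$ yields $\mathbb E[\norm{J_k}\mathbf 1_{\norm{X_k}\le R}]\le C_2^k$ for each word. Markov's inequality, a union bound over the $(R+1)^k$ words, and the Borel--Cantelli lemma conclude the proof.
\end{proof}

For the lower bound, $d+2$ polynomials are attached to each iteration. They are defined here for even $i$; for odd $i$, all matrices are transposed. Let $D_i:=-\nabla f(X_i)$, let $V$ be an orthonormal basis of the row space of $X_i$, and let $L(\alpha):=(X_i+\alpha G_i(X_i))V$. Define the following operators on $\R^{m\times n}$, where $\adj$ denotes the adjugate:
\[
\mathcal H_iZ:=\nabla^2f(X_i)[Z]\,Q_{X_i},\qquad
\mathcal K_i(\alpha)Z:=D_iD_i^\top Z\,V\adj\big(L(\alpha)^\top L(\alpha)\big)V^\top.
\]
The second one is self-adjoint and positive semidefinite. Set
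\[
p_{i,j}(\alpha):=\wedge^jJ_i(\alpha)\quad(1\le j\le d),\qquad
p_{i,d+1}(\alpha):=\det(I-\alpha\mathcal H_i),\qquad
p_{i,d+2}(\alpha):=\tr\big(\adj(I-\alpha\mathcal H_i)\mathcal K_i(\alpha)\big).
\]
Their degrees are bounded in terms of $m$ and $n$. Omitting a polynomial that vanishes identically, define the nonnegative \emph{gain} and \emph{loss}
\[
g_i:=\sum_{j=1}^d\log\frac{\norm{p_{i,j}}_\infty}{\norm{p_{i,j}(0)}},\qquad
\ell_i:=\sum_{j=1}^{d+2}\log\frac{\norm{p_{i,j}}_\infty}{\norm{p_{i,j}(\alpha_i)}}.
\]
The quantity $\Psi_i:=\sum_{j=1}^d\log\norm{\wedge^jJ_i}$ then satisfies
\begin{equation}\label{eq:psi}
\Psi_{i+1}-\Psi_i\ge g_i-\ell_i.
\end{equation}

Lemma~\ref{lem:loss} states that the losses are bounded on average. It uses the randomness of the step sizes.

\begin{lemma}\label{lem:loss}
There exists $C>0$ such that, almost surely, $\sum_{i<k}\ell_i\le Ck$ for all large $k$ and all words of length $k$.
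\end{lemma}
\begin{proof}
Fix a word. The polynomials $p_{i,j}$ are determined by $x,\omega_0,\dots,\omega_{i-1}$. Conditionally on these variables, $\alpha_i$ has a density bounded by $\beta^{-R}/(\oa-\ua)$. By Proposition~\ref{prop:remez}, the conditional probability of $\ell_i>t$ is at most $C_1e^{-2\kappa t}$ for some constants $C_1,\kappa>0$. Hence $\mathbb E\exp(\kappa\sum_{i<k}\ell_i)\le C_2^k$. The proof ends like that of Lemma~\ref{lem:upper}.
\end{proof}

Lemma~\ref{lem:tri} is invoked twice in the proof of Lemma~\ref{lem:gain}.

\begin{lemma}\label{lem:tri}
Let $J:\R^d\to\R^{m\times n}$ be linear and injective. Let $e_1,\dots,e_{mn}$ be an orthonormal basis that starts with left singular vectors of $J$, ordered by decreasing singular values. Let $\mathcal C$ be an operator that vanishes on $(\im J)^\perp$, let $\alpha_*\in[0,\oa]$, and let $p_j(\alpha):=\wedge^j(J+(\alpha-\alpha_*)\mathcal CJ)$. If $\norm{p_j}_\infty\le K\norm{\wedge^jJ}$ for all $j\le d$, then $|\ip{e_l}{\mathcal Ce_k}|\le4d^2K/\oa$ for all $l\ge k$.
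\end{lemma}
\begin{proof}
Apply $p_j'(\alpha_*)$ to the exterior product of the first $j$ right singular vectors. The result is $\norm{\wedge^jJ}$ times
\[
\sum_{k\le j}e_1\wedge\dots\wedge\mathcal Ce_k\wedge\dots\wedge e_j.
\]
By Proposition~\ref{prop:remez}, this sum has norm at most $2d^2K/\oa$. Its coordinates include $\sum_{k\le j}\ip{e_k}{\mathcal Ce_k}$ and $\pm\ip{e_l}{\mathcal Ce_k}$ for $k\le j<l$. Letting $j$ vary gives the claim.
\end{proof}

Lemma~\ref{lem:gain} is the main step. Near an apocalyptic limit, two consecutive iterations act on tangent vectors as large shears that are essentially adjoint to each other. They cannot both be triangular in the same basis.

\begin{lemma}\label{lem:gain}
Suppose that $X_i\in\M$ and $J_i$ is injective for all $i$, that $G_i(X_i)\to0$, and that $X_i\to\bar X$, where $\rank\bar X<r$ and $\nabla f(\bar X)\ne0$. Then $\ell_i+g_{i+1}\to\infty$.
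\end{lemma}
\begin{proof}
Suppose that $\ell_i+g_{i+1}$ is bounded along a subsequence, to which all estimates below refer. By symmetry, its indices can be assumed even. Write $X:=X_{i+1}$ and $\sigma:=\sigma_r(X)$, so that $\sigma\to0$. Let $\mathcal B:=\mathcal B_{i+1}$, and define $\mathcal C$ by $\mathcal CJ_{i+1}=\mathcal B_iJ_i$ and $\mathcal C=0$ on $T_X^\perp$. Lemma~\ref{lem:tri} with $J=J_{i+1}$ applies to $\mathcal C$ with $\alpha_*=\alpha_i$ and $K=e^{\ell_i}$. It also applies to $\mathcal B$ with $\alpha_*=0$ and $K=e^{g_{i+1}}$. Hence, in a common orthonormal basis, the entries of $\mathcal B$ and $\mathcal C$ on and below the diagonal are bounded. Therefore
\begin{equation}\label{eq:small}
|\tr(\mathcal C\mathcal B)|=O(\norm{\mathcal B}+\norm{\mathcal C}).
\end{equation}

We now compute both operators. Let $\mathcal AZ:=D_iZ^\top X^{\dagger\top}$, whose adjoint is $\mathcal A^*Z=X^{\dagger\top}Z^\top D_i$. Both vanish on $T_X^\perp$ and have norm $O(1/\sigma)$. For $Z\in T_X$,
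\[
\mathcal BZ=\mathrm DP_X[Z]D_{i+1}-P_X\nabla^2f(X)[Z].
\]
Since $P_XD_{i+1}\to0$ and $D_{i+1}-D_i\to0$, \eqref{eq:dproj} gives $\mathcal B=\mathcal A^*+o(1/\sigma)$.

Next, let $Z=J_{i+1}\xi$ and $Z_0:=J_i\xi=Z-\alpha_i\mathcal CZ$. Iteration $i$ preserves the row space for all nearby $x$, so $\mathrm DQ_{X_i}[Z_0]=\mathrm DQ_X[Z]$. Thus $\mathcal CZ=D_i\,\mathrm DQ_X[Z]-\mathcal H_iZ_0$, that is,
\[
(I-\alpha_i\mathcal H_i)\mathcal CZ=D_i\,\mathrm DQ_X[Z]-\mathcal H_iZ.
\]
The operator $\mathcal R:=(I-\alpha_i\mathcal H_i)^{-1}$ exists and is bounded, because $\mathcal H_i$ is bounded and $|p_{i,d+1}(\alpha_i)|\ge e^{-\ell_i}$. Since $D_iQ_X\to0$, \eqref{eq:dproj} gives $\mathcal C=\mathcal R\mathcal A+o(1/\sigma)$. Therefore \eqref{eq:small} implies
\begin{equation}\label{eq:contra}
\tr(\mathcal R\mathcal A\mathcal A^*)=o(1/\sigma^2).
\end{equation}

On a fixed interval $[0,\alpha_*]\subseteq[0,\oa]$ with $\alpha_*>0$, it holds that $\norm{\alpha\mathcal H_i}\le1/3$, hence $\norm{(I-\alpha\mathcal H_i)^{-1}-I}\le1/2$. As $\mathcal K_i(\alpha)$ is positive semidefinite, $p_{i,d+2}\ge\frac12(\frac23)^{mn}\tr\mathcal K_i$ on this interval. All norms on polynomials of bounded degree are equivalent, so $\norm{p_{i,d+2}}_\infty\ge\kappa\norm{\tr\mathcal K_i}_\infty$ with $\kappa>0$ independent of $i$. Moreover, $\mathcal A\mathcal A^*$ is a positive multiple of $\mathcal K_i(\alpha_i)$. Hence
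\[
\frac{|\tr(\mathcal R\mathcal A\mathcal A^*)|}{\tr(\mathcal A\mathcal A^*)}
=\frac{|p_{i,d+2}(\alpha_i)|}{|p_{i,d+1}(\alpha_i)|\tr\mathcal K_i(\alpha_i)}
\ge\frac{\kappa e^{-\ell_i}}{|p_{i,d+1}(\alpha_i)|},
\]
which is bounded away from zero. Finally, $\tr(\mathcal A\mathcal A^*)=\norm{D_i}^2\norm{X^\dagger}^2\ge\norm{D_i}^2/\sigma^2$ and $\norm{D_i}\to\norm{\nabla f(\bar X)}>0$. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Convergence analysis}

\begin{theorem}\label{thm:arfd}
Let $f$ be semialgebraic and of class $C^2$, and let $X_0$ be a random point of $\M$. Almost surely, the sequence generated by ARFD stays in $\M$ and, if it is bounded, converges to a B-stationary point of \eqref{eq:P}.
\end{theorem}
\begin{proof}
Every initial segment of the run is described by a word, so the run almost surely stays in $\M$. By Proposition~\ref{prop:conv}, a bounded run converges to some $\bar X$, which is B-stationary if it has rank $r$. By the same proposition, some integer $R$ bounds both $\norm{X_i}$ and the numbers of backtracking steps. Almost surely, the conclusions of Lemmas~\ref{lem:upper} and~\ref{lem:loss} hold for all $R$ simultaneously. Then $\Psi_k\le Ck$ and $\sum_{i<k}\ell_i\le Ck$ along the run, for some $C$ and all large $k$. By \eqref{eq:psi},
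\[
\sum_{i<k-1}(\ell_i+g_{i+1})\le\Psi_k-\Psi_0+2\sum_{i<k}\ell_i\le3Ck-\Psi_0.
\]
Thus $\ell_i+g_{i+1}$ does not tend to infinity. By Lemma~\ref{lem:gain}, $\rank\bar X<r$ implies $\nabla f(\bar X)=0$.
\end{proof}

Boundedness is automatic if $f|_{\V}$ has bounded sublevel sets. Once the singular limits are under control, a classical invariant cone argument handles the smooth ones.

\begin{theorem}\label{thm:second}
In Theorem~\ref{thm:arfd}, assume moreover that $\ip{Z}{\nabla^2f(X)[Z]}\le L\norm Z^2$ for all $X,Z\in\V$, and that $\oa\le2(1-c)/L$. Almost surely, if the sequence converges to $\bar X\in\M$, then $\hess f(\bar X)$ is positive semidefinite.
\end{theorem}
\begin{proof}
Every step size in $[\ua,\oa]$ is accepted at every point. Let $\bar X\in\M$ be a critical point at which $H:=\hess f(\bar X)$ has a negative eigenvalue, and use the chart $z=\PT_{\bar X}(X-\bar X)$. Let $h(z):=\ip{z}{Hz}$, $B_0z:=-(Hz)Q_{\bar X}$, and $B_1z:=-P_{\bar X}(Hz)$. The derivative at $0$ of two consecutive iterations is $T=(I+\alpha'B_1)(I+\alpha B_0)$. Expanding the Armijo inequality to second order gives $h((I+\alpha B_j)z)\le h(z)-2c\alpha\norm{B_jz}^2$. Since $\norm{Hz}\le\norm{B_0z}+\norm{B_1z}$, it follows that, uniformly in $\alpha,\alpha'\in[\ua,\oa]$,
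\[
h(Tz)\le h(z)-c_1\norm{Hz}^2,\qquad\norm{Tz-z}\le C\norm{Hz}.
\]
Let $q(z):=h(z)+\kappa\norm z^2$, and let $\lambda_0$ be the smallest modulus of a nonzero eigenvalue of $H$. If $q(z)\le0$, then $\norm{Hz}^2\ge\lambda_0\kappa\norm z^2$. Therefore, if $\kappa>0$ is small enough, then $q$ takes negative values, and $q(z)\le0$ implies $q(Tz)\le q(z)-2c_2\norm z^2$ for some $c_2>0$.

The iteration maps are $C^1$. Hence, for two orbits with the same step sizes that stay in a small closed ball $\mathcal N$ around $0$, a difference $z$ with $q(z)<0$ is mapped by two iterations to a difference $z_+$ with $q(z_+)\le q(z)-c_2\norm z^2$. This would force $q\to-\infty$, which is impossible. So, for fixed step sizes, the closed set of points whose orbit from time $2k$ stays in $\mathcal N$ meets each line in a fixed direction of negativity of $q$ at most once. It is therefore null. So is its preimage under $x\mapsto X_{2k}$ within the set where $J_{2k}$ is injective. Countably many interiors of such balls cover all the points $\bar X$ considered, and Fubini's theorem concludes the proof.
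\end{proof}

Corollary~\ref{cor:rip} combines both theorems with the fixed-point argument of \cite{HLB}. It does not involve the condition number of the solution.

\begin{corollary}\label{cor:rip}
Let $f(X)=\frac12\norm{\mathcal L(X-A)}^2$, where $\rank A\le r$ and $\mathcal L$ is linear. Assume that $(1-\delta)\norm Z^2\le\norm{\mathcal LZ}^2\le(1+\delta)\norm Z^2$ whenever $\rank Z\le2r$, with $\delta<1/3$. If $\oa\le2(1-c)/(1+\delta)$, then ARFD converges almost surely to $A$ from a random point of $\M$.
\end{corollary}
\begin{proof}
The sublevel sets in $\V$ are bounded, so there is a limit $X$. If $\nabla f(X)=0$, then $0=\ip{\nabla f(X)}{X-A}=2f(X)$, and $X=A$. Otherwise $X\in\M$, $\grad f(X)=0$, and $\hess f(X)$ is positive semidefinite. By \eqref{eq:hess}, $\norm{\nabla f(X)}_2\le(1+\delta)\sigma_r(X)$. Thus $X$ is a projection of $X-\nabla f(X)/(1+\delta)$ onto $\V$. Comparing with $A$ gives $2\norm{\mathcal L(X-A)}^2\le(1+\delta)\norm{X-A}^2$, hence $X=A$.
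\end{proof}

\section{The Riemannian gradient flow}\label{sec:flow}
Let $\Phi_t$ be the flow of $\dot X=-\grad f(X)$ on $\M$, and let $\M_R:=\{X\in\M\mid\norm X<R\}$. In SVD coordinates, the volume of $\M$ has density proportional to $\prod_i\sigma_i^{m+n-2r}\prod_{i<j}(\sigma_i^2-\sigma_j^2)$. Thus $\M_R$ has finite volume, and
\begin{equation}\label{eq:tube}
\vol\{X\in\M_R\mid\sigma_r(X)\le\varepsilon\}=O(\varepsilon^3).
\end{equation}

Lemma~\ref{lem:liouville} states that the flow compresses volume at a bounded rate, although $\hess f$ is in general unbounded on $\M_R$.

\begin{lemma}\label{lem:liouville}
For every $R$, there exists $C_R$ such that the following holds for all Borel sets $S\subseteq\M_R$ and all $s,T>0$. The points whose maximal trajectory stays in $\M_R$ and spends a time at least $s$ in $S$ before time $T$ form a set of volume at most $Te^{C_RT}\vol(S)/s$.
\end{lemma}
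\begin{proof}
Since $\tr\mathcal W_X=0$, the divergence of $\grad f$ is bounded on $\M_R$ by a constant $C_R$. By Liouville's formula, the points that stay in $\M_R$ and lie in $S$ at time $t$ have volume at most $e^{C_Rt}\vol(S)$. Integrate over $t\in[0,T]$ and apply Markov's inequality.
\end{proof}

Lemma~\ref{lem:thin} states that slow trajectories are exponentially rare near nonstationary singular points.

\begin{lemma}\label{lem:thin}
For all $R,\nu>0$, there exist $\sigma_*,\kappa,C>0$ such that, for all large $\tau$, the set
\[
S_\tau:=\{X\in\M_R\mid\sigma_r(X)\le\sigma_*,\ \norm{\nabla f(X)}_2\ge\nu,\ \Phi_t(X)\text{ exists and }\norm{\Phi_t(X)-X}\le t/\tau\ \ \forall t\ge0\}
\]
has volume at most $Ce^{-\kappa\tau}$.
\end{lemma}
\begin{proof}
Let $X\in S_\tau$ and $\sigma:=\sigma_r(X)$. Then $\norm{\grad f(X)}\le1/\tau$. For a small $\rho>0$, the points of $\M$ within distance $\rho\sigma$ of $X$ lie on the graph
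\[
Y(z):=X+z+P_X^\perp z(X+P_XzQ_X)^\dagger zQ_X^\perp,\qquad z\in T_X,\quad\norm z<\rho\sigma.
\]
On this ball, $\mathrm DY(z)$, $P_Y$, $Q_Y$, and $\sigma Y^\dagger$ differ by $O(\rho)$ from their values at $z=0$, uniformly in $X$. The flow reads $\dot z=F(z):=-\PT_X\grad f(Y(z))$. By \eqref{eq:dproj},
\[
\sigma\,\mathrm DF(z)=-\sigma\mathcal W_X+O(\rho+\sigma+1/\tau).
\]
For large $\tau$, the self-adjoint operator $-\sigma\mathcal W_X$ has an eigenvalue at least $\nu/2$. Thus some interval $(l,l+g)\subseteq(0,\nu/2)$ of length $g:=\nu/(2d)$ contains none of its eigenvalues. Split $z=z_++z_-$ along the eigenvalues above and below this interval. Choose $\rho$, $\sigma_*$, and $1/\tau$ so small that the error term is at most $g/8$.

Let $z$ now be the difference of two solutions in the ball. If $\norm{z_-}\le\norm{z_+}$, then $\sigma\frac d{dt}\norm{z_+}\ge(l+\frac{3g}4)\norm{z_+}$. If $\norm{z_-}=\norm{z_+}$, then also $\sigma\frac d{dt}\norm{z_-}\le(l+\frac g4)\norm{z_-}$. So the cone $\norm{z_-}\le\norm{z_+}$ is invariant, and $\norm{z_+}$ grows in it at rate at least $g/(2\sigma)$. Points of $S_\tau$ within distance $\rho\sigma/2$ of $X$ stay in the ball for a time $\rho\sigma\tau/2$. If two of them have the same coordinate $z_-$, their coordinates $z_+$ therefore differ by at most $2\rho\sigma e^{-\kappa\tau}$, where $\kappa:=g\rho/4$. By Fubini's theorem,
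\[
\vol\big(S_\tau\cap B(X,\rho\sigma/2)\big)\le Ce^{-\kappa\tau}\vol\big(\M\cap B(X,\rho\sigma/10)\big).
\]
By Vitali's covering lemma, countably many of the larger balls cover $S_\tau$ while the corresponding smaller balls are disjoint. The result follows since $\M_{R+1}$ has finite volume.
\end{proof}

\begin{theorem}\label{thm:flow}
Let $f$ be real analytic, or semialgebraic and of class $C^2$. For almost every $X_0\in\M$, if the maximal trajectory of the Riemannian gradient flow from $X_0$ is bounded, then it exists for all $t\ge0$ and converges to a B-stationary point of \eqref{eq:P}.
\end{theorem}
\begin{proof}
It suffices to consider the trajectories that stay in a given $\M_R$. Their speed is bounded. One that ceases to exist before time $T$ converges to a matrix of rank less than $r$. For all small $\varepsilon$, it thus spends a time at least $\varepsilon/C$ in the set in \eqref{eq:tube}. By Lemma~\ref{lem:liouville} and Fatou's lemma, these trajectories start in a null set.

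By Proposition~\ref{prop:KL}, the trajectories that exist for all $t\ge0$ have finite length. Hence they converge, and a limit of rank $r$ is critical. Fix $\nu>0$, and consider a trajectory whose limit $\bar X$ satisfies $\rank\bar X<r$ and $\norm{\nabla f(\bar X)}_2>\nu$. Take $\sigma_*$ and $\kappa$ from Lemma~\ref{lem:thin}, and fix $\varepsilon>0$ with $2C_R\varepsilon<\kappa$. After some time $t_0$, the trajectory has length at most $\varepsilon$ and satisfies $\sigma_r\le\sigma_*$ and $\norm{\nabla f}_2\ge\nu$. By the one-sided Hardy--Littlewood maximal inequality applied to $\norm{\dot X}$, the times $t\ge t_0$ with $X(t)\notin S_\tau$ have measure at most $\varepsilon\tau$. For all large $\tau$, the trajectory therefore spends a time at least $1$ in $S_\tau$ before time $2\varepsilon\tau$. For a given $\tau$, Lemmas~\ref{lem:liouville} and~\ref{lem:thin} bound the volume of the initial points with this property by $2C\varepsilon\tau e^{(2C_R\varepsilon-\kappa)\tau}$, which tends to zero. Fatou's lemma and a union over rational $\nu$ conclude the proof.
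\end{proof}

\section{An open set of apocalypses for $\ppgd$}\label{sec:fail}
Near a nonstationary point of rank $r-1$, the missing direction is normally amplified within the $r$th singular vectors of the iterates. In the family below, the curvature of $\M$ creates at every iteration a competing singular pair, almost orthogonal to the current one. The truncated SVD keeps the competitor and discards the amplified component.

\subsection{A family of quadratic problems}
Let $r\ge4$, $m=n\ge r+3$, $s:=r-1$, and $c\in(0,\frac12)$. Fix $\lambda\in(0,\frac14)$ so small that
\begin{equation}\label{eq:lambda}
1-\lambda-9\lambda^2(1+\lambda)>2c(1+\lambda)^2,
\end{equation}
and let $\gamma:=(1-2\lambda)\lambda^2/(1-\lambda)^2$. The constants in $O(\cdot)$ depend only on $n$, $c$, and $\lambda$. Write $X=\left[\begin{smallmatrix}M&B\\C&F\end{smallmatrix}\right]$ with $M\in\R^{s\times s}$. Let $\Lambda\in\R^{(n-s)\times s}$ have its first three diagonal entries equal to $1$ and its other entries equal to $0$. Then $\Pi:=\Lambda\Lambda^\top$ is a projector of rank $3$. Let $e$ denote the last standard basis vector of $\R^n$, and also that of $\R^{n-s}$. With $\skw F:=(F-F^\top)/2$, define
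\[
S:=\begin{bmatrix}0&\Lambda^\top\\\Lambda&0\end{bmatrix},\qquad
t(X):=\tfrac16\ip SX,\qquad
\Theta X:=\lambda t(X)S-\gamma\diag\big(0,\skw(\Pi F\Pi)\big),
\]
and, for $\nu\ge0$,
\[
A_\nu:=\diag(I_s,0)+\nu ee^\top,\qquad
f_\nu(X):=\tfrac12\ip{X-A_\nu}{(I-\Theta)(X-A_\nu)}.
\]
The operator $\Theta$ is self-adjoint with eigenvalues $\lambda$, $0$, and $-\gamma$. It commutes with transposition, and $\Theta A_\nu=0$. If $\nu>0$, the minimizer $A_\nu$ has rank $r$, and $A_0$ is not B-stationary because $\nabla f_\nu(A_0)=-\nu ee^\top$.

For $X$ near $A_0$, define
\[
E:=F-CM^{-1}B,\qquad
L:=\begin{bmatrix}-M^{-\top}C^\top\\I\end{bmatrix},\qquad
R:=\begin{bmatrix}-M^{-1}B\\I\end{bmatrix},
\]
so that $L^\top XR=E$. Let $t:=t(X)$, let $\eta$ be the norm of $X-A_0-tS$ with its lower right block deleted, and let $h:=|t|+\eta$. If $X\in\M$, the Schur complement $E$ has rank one. It is written as $E=-\sigma uv^\top$ with $\sigma>0$ and unit vectors $u$ and $v$. Set
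\[
\pi_u:=I-uu^\top,\qquad\pi_v:=I-vv^\top,\qquad W:=\skw(\Pi uv^\top\Pi).
\]
The orthogonal complements of the column and row spaces of $X$ are $L(u^\perp)$ and $R(v^\perp)$. Hence
\begin{equation}\label{eq:perp}
P_X^\perp=L\Gamma L^\top,\quad Q_X^\perp=R\Gamma'R^\top,\quad
\Gamma=\pi_u\Gamma\pi_u=\pi_u+O(h^2),\quad
\Gamma'=\pi_v\Gamma'\pi_v=\pi_v+O(h^2).
\end{equation}
The subscript $+$ marks the same quantities for a matrix $X_+$.

\subsection{Analysis of one iteration}
Lemma~\ref{lem:svd} describes the truncated SVD in these coordinates.

\begin{lemma}\label{lem:svd}
Let $Z$ be close enough to $A_0$, with off-diagonal blocks of norm at most $h$ and Schur complement $E_Z$ of norm at most $\varepsilon$. Let $X_+$ be a rank-$r$ truncated SVD of $Z$. Then the blocks $M$, $B$, $C$ of $X_+$ and $Z$ differ by $O(h\varepsilon)$, and $E_+$ is a best rank-one approximation of a matrix $E_Z+O(h^2\varepsilon)$.
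\end{lemma}
\begin{proof}
The columns and rows of $Z-X_+$ are orthogonal to those of $X_+$. Hence $Z-X_+=L_+KR_+^\top$, where $K$ is its lower right block, $E_+^\top K=0$, and $KE_+^\top=0$. Moreover, $\norm K\le\norm{Z-X_+}\le\norm{E_Z}$, which is small. Comparing the off-diagonal blocks gives $B_+,C_+=O(h)$. The first claim follows, and so does $E_++K=E_Z+O(h^2\varepsilon)$. Finally, $\norm K_2\le\sigma_{r+1}(Z)\le\sigma_r(X_+)\le\norm{E_+}_2$, since $X_+-\diag(0,E_+)$ has rank $r-1$. So $E_+$ is a best rank-one approximation of $E_++K$.
\end{proof}

In what follows, $X\in\M$, $Z:=X-\alpha\grad f_\nu(X)$, and $X_+$ is any rank-$r$ truncated SVD of $Z$. Set
\[
\theta:=|1-\alpha|,\qquad\mu:=1-\alpha(1-\lambda),\qquad\zeta:=\nu(\norm{P_Xe}+\norm{Q_Xe}).
\]
Write $D:=-\nabla f_\nu(X)=D_0+\nu ee^\top$, where $D_0:=A_0-X+\Theta X$. Since $D^\top e=\nu e-X^\top e$,
\begin{equation}\label{eq:row}
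Z^\top e=(1-\alpha)X^\top e+\alpha\nu Q_Xe+\alpha Q_X^\perp D^\top P_Xe.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\norm{X-A_0}$, $\theta$, and $\nu$ be small enough, let $\zeta\le h^2$, and set $\varepsilon:=\sigma+h^2$. Then:
\begin{enumerate}
\item[(a)] $t_+=\mu t+O(h\varepsilon+\zeta)$ and $\eta_+=O(\theta\eta+h\varepsilon+\zeta)$;
\item[(b)] $E_+$ is a best rank-one approximation of a matrix
\begin{equation}\label{eq:E}
(1-\alpha)E+(1-\alpha-\mu^2)t^2\Pi-\alpha(1-2\lambda)t^2\pi_u\Pi\pi_v+\alpha\gamma\sigma(W-\pi_uW\pi_v)+O(h\eta+h^2\varepsilon+\zeta);
\end{equation}
\item[(c)] $\norm{X_+-A_0}\le3\lambda\norm{X-A_0}$, and \eqref{eq:armijo} holds strictly for $f_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\norm{\PT_X(\nu ee^\top)}\le\zeta$,
\[
Z=(1-\alpha)X+\alpha(A_0+\Theta X)-\alpha P_X^\perp D_0Q_X^\perp+O(\zeta).
\]
It holds that $F=E+t^2\Pi+O(h\eta)$, so the lower right block of $\Theta X$ is $\gamma\sigma W+O(h\eta)$. Furthermore, $L^\top A_0R=t^2\Pi+O(h\eta)$ and $L^\top SR=-2t\Pi+O(\eta)$. Hence
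\begin{equation}\label{eq:LDR}
L^\top D_0R=(1-2\lambda)t^2\Pi+\sigma uv^\top+\gamma\sigma W+O(h\eta).
\end{equation}
By \eqref{eq:perp}, the lower right block of $P_X^\perp D_0Q_X^\perp$ is $\pi_u((1-2\lambda)t^2\Pi+\gamma\sigma W)\pi_v+O(h\eta+h^2\varepsilon)$, and its other blocks are $O(h\varepsilon)$. Thus the blocks $M$, $B$, $C$ of $Z$ are those of $A_0+\mu tS$ up to $O(\theta\eta+h\varepsilon+\zeta)$, and $t(Z)=\mu t+O(h\varepsilon+\zeta)$. Up to the error in \eqref{eq:E}, $E_Z$ is the lower right block of $Z$ minus $\mu^2t^2\Pi$, so it has the form \eqref{eq:E}. Lemma~\ref{lem:svd} gives (a) and (b).

Let $\Delta:=X-A_0$. Since $A_0^2=A_0$, it holds that $P_X^\perp\Delta Q_X^\perp=-(P_X^\perp A_0)(A_0Q_X^\perp)=O(\norm\Delta^2)$. Hence $Z-A_0=(1-\alpha)\Delta+\alpha\PT_X\Theta\Delta+O(\norm\Delta^2)$. As $A_0$ is feasible, $\norm{X_+-A_0}\le2\norm{Z-A_0}\le3\lambda\norm\Delta$.

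Next, $f_\nu(X)=f_0(X)-\nu e^\top Xe+\nu^2/2$ and $\nu|e^\top Xe|\le\zeta\norm\Delta$. By \eqref{eq:row}, $\nu|e^\top X_+e|\le\nu\norm{Z^\top e}=O((\theta+\nu+\norm\Delta)\zeta)$. Thus, as $\theta$, $\nu$, and $\Delta$ tend to zero,
\[
f_\nu(X)-f_\nu(X_+)\ge\tfrac12\big(1-\lambda-9\lambda^2(1+\lambda)-o(1)\big)\norm\Delta^2,\qquad
\alpha\norm{\grad f_\nu(X)}^2\le\big((1+\lambda)^2+o(1)\big)\norm\Delta^2.
\]
Now (c) follows from \eqref{eq:lambda}.
\end{proof}

If $t\ne0$, define
\[
\rho:=\frac{\lambda^2\sigma}{(1-\lambda)^2t^2},\qquad H:=\pi_u\Pi\pi_v-\rho(W-\pi_uW\pi_v).
\]
By the choice of $\gamma$, the third and fourth terms of \eqref{eq:E} sum to $-\alpha(1-2\lambda)t^2H$. Lemma~\ref{lem:H} is invoked in the proof of Lemma~\ref{lem:enter}.

\begin{lemma}\label{lem:H}
Let $u,v$ be unit vectors and $\rho\ge0$. Then
\[
1\le\frac{\norm{\lambda^2\Pi+(1-2\lambda)H}_2}{(1-\lambda)^2}\le1+\frac{\max\{\rho-4/3,0\}}{\sqrt2}.
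\]
If $\rho\le4/3$ and unit vectors $x,y$ satisfy $x^\top Hy\ge1$, then $x=y\in\im\Pi$.
\end{lemma}
\begin{proof}
Since $\Pi$ has rank $3$, its image contains a unit vector $w$ orthogonal to $u$ and $v$. Then $Hw=w$, which proves the lower bound.

Let $\tilde u:=\Pi u$, $\tilde v:=\Pi v$, $\Pi^\perp:=I-\Pi$, and $k:=\norm{\tilde u}^2\norm{\tilde v}^2-(\tilde u^\top\tilde v)^2=2u^\top Wv\in[0,1]$. Write two unit vectors as $x=x_1u+x'$ and $y=y_1v+y'$, with $x'\perp u$ and $y'\perp v$. Define $p,q\ge0$ by
\[
p^2:=\tfrac12(x_1^2+y_1^2),\qquad q^2:=\norm{\Pi(x'-y')}^2+\norm{\Pi^\perp x'}^2+\norm{\Pi^\perp y'}^2.
\]
Then
\[
1-x^\top Hy=p^2+\tfrac12q^2+\rho\big(\tfrac k2x_1y_1+x_1u^\top Wy'+y_1x'^\top Wv\big).
\]
The orthogonality relations give
\[
2u^\top Wy'=-\norm{\tilde u}^2v^\top\Pi^\perp y'-(\tilde u^\top\tilde v)\,u^\top\big(\Pi(y'-x')-\Pi^\perp x'\big).
\]
By the Cauchy--Schwarz inequality,
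\[
|2u^\top Wy'|^2\le\big(\norm{\tilde u}^4(1-\norm{\tilde v}^2)+(\tilde u^\top\tilde v)^2\big)q^2\le(1-k)q^2.
\]
The same bound holds for $2x'^\top Wv$. Hence
\[
1-x^\top Hy\ge(1-\tfrac12\rho k)p^2-\rho\sqrt{1-k}\,pq+\tfrac12q^2.
\]
This quadratic form is positive definite when $\rho k+\rho^2(1-k)<2$, in particular when $\rho\le4/3$. In that case $\norm H_2\le1$, and $x^\top Hy\ge1$ forces $p=q=0$, which is the last claim. The upper bound for $\rho>4/3$ follows from $\norm{W-\pi_uW\pi_v}\le\norm W\le1/\sqrt2$.
\end{proof}

\subsection{An invariant open set}
The following quantities measure the asymmetry of $E$ and the presence of the missing direction $e$:
\[
\psi:=\norm{u-v}+\norm{u-\Pi u},\qquad a:=\frac{\norm{Be}+\norm{C^\top e}}{|t|},\qquad b:=|e^\top u|+|e^\top v|.
\]
The columns of $\left[\begin{smallmatrix}I&0\\CM^{-1}&u\end{smallmatrix}\right]$ form a nearly orthonormal basis of $\im X$. This fact and its transposed version give
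\begin{equation}\label{eq:Pe}
\norm{P_Xe}+\norm{Q_Xe}=O(a+b).
\end{equation}

\begin{lemma}\label{lem:rec}
There exist $K_0,K_1>0$ and $\varepsilon_1,\varepsilon_2\in(0,1)$ such that the following holds for all small $\tau>0$. Let $\theta,\nu\le\tau$, $0<|t|\le\tau$, $\eta\le|t|$, $\rho\le2$, and $\zeta\le t^4$.
\begin{enumerate}
\item[(i)] It holds that $\lambda|t|/2\le|t_+|\le|t|/2$ and $\eta_+/|t_+|^3\le\eta/(2|t|^3)+K_0/4$.
\item[(ii)] If also $\eta\le K_0|t|^3$, $|\rho-1|\le\varepsilon_1$, and $\psi\le\varepsilon_1$, then $X_+\in\M$, $\rho_+=1+O(\theta+\psi+t^2)$, and $\psi_+/t_+^2\le\psi/(2t^2)+K_1/4$.
\item[(iii)] If furthermore $\psi\le K_1t^2$, then $\chi:=a+\varepsilon_2b$ satisfies $\chi_+/t_+^4\le\chi/(2t^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $h=O(|t|)$ and $\sigma=O(t^2)$, so (i) follows from Lemma~\ref{lem:step}(a).

We turn to (ii). Let $w$ be the unit vector along $\Pi(u+v)$. Up to $O(\psi^2)$, it holds that $u=w+y+u'$ and $v=w-y+v'$, where $y\in\im\Pi\cap w^\perp$ and $u',v'\in\ker\Pi$ are $O(\psi)$. Expanding to first order gives
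\[
W=yw^\top-wy^\top+O(\psi^2),\qquad\pi_u\Pi\pi_v=\Pi-ww^\top+W+O(\psi^2),\qquad\pi_uW\pi_v=O(\psi^2).
\]
Thus $H=\Pi-ww^\top+(1-\rho)W+O(\psi^2)$. Since $\mu^2-1+\alpha+\alpha(1-2\lambda)=\alpha^2(1-\lambda)^2$, the matrix \eqref{eq:E} divided by $-t^2$ equals
\[
\alpha^2(1-\lambda)^2(\Pi-ww^\top)+\kappa ww^\top+O(\xi),\qquad\xi:=(\theta+|\rho-1|+\psi)\psi+t^2,
\]
for a scalar $\kappa=\lambda^2+O(\theta)$. The main term is symmetric. Its dominant eigenvalue is positive, exceeds twice the moduli of the others, and has eigenspace $\im\Pi\cap w^\perp$. Therefore $\sigma_+/t^2=\alpha^2(1-\lambda)^2+O(\xi)$, the vector $v_+$ is within $O(\xi)$ of this eigenspace, and $u_+=v_++O(\xi)$. In particular, $\psi_+=O(\xi)$. Choosing $\varepsilon_1$ small and then $K_1$ large proves (ii). Under the hypothesis of (iii), it also follows that
\begin{equation}\label{eq:overlap}
|u^\top u_+|+|v^\top v_+|=O(t^2).
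\end{equation}

To prove (iii), let $g:=a+b$. For $z=(z_1,z_2)\in\R^s\times\R^{n-s}$, define
\[
N_1(z):=\norm z+\norm{z_1}/|t|,\qquad N_2(z):=|v_+^\top z_2|/t^2.
\]
We estimate the three terms of \eqref{eq:row}. A vector $z$ in the row space of $X$ satisfies $z_2=B^\top M^{-\top}z_1+qv$ with $q=O(\norm z)$. By \eqref{eq:overlap}, it thus satisfies $N_2(z)=O(N_1(z))$. The vectors $X^\top e$ and $Q_Xe$ lie in the row space and have norm $O(g)$. Their first blocks are $C^\top e$ and $M^{-1}Be-M^{-1}B(Q_Xe)_2$, which are $O(|t|g)$. Hence $N_1$ and $N_2$ are $O(g)$ at both vectors.

In the third term, $\nu ee^\top$ contributes at most $\nu\norm{P_Xe}^2=O(t^4g)$. To treat $D_0$, decompose $P_Xe=(p,CM^{-1}p)+Lx$ orthogonally. Then $\norm p=O(\norm{C^\top e})=O(|t|a)$, and $D_0=O(|t|)$, so the first part contributes $O(t^2a)$. Since $L^\top Lx=L^\top P_Xe$ is a multiple of $u$, it holds that $x=qu+O(t^2g)$ with $q=O(g)$. By \eqref{eq:LDR}, the matrix $L^\top D_0R$ is $O(t^2)$, and $(L^\top D_0R)^\top u$ is a multiple of $v$ up to $O(t^4)$. By \eqref{eq:perp}, $Q_X^\perp D_0^\top Lx=O(t^4g)$. Altogether, $z:=Z^\top e$ satisfies
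\[
N_1(z)=O(\tau g),\qquad N_2(z)=O(a+\tau g).
\]

Now $X_+^\top e=Q_{X_+}z$, and the first $s$ rows of $Q_{X_+}^\perp$ are $O(|t|)$. Hence $\norm{C_+^\top e}=O(|t|N_1(z))$. Since $(0,v_+)$ lies in the row space of $X_+$,
\[
v_+^\top z_2=e^\top F_+v_+=e^\top C_+M_+^{-1}B_+v_+-\sigma_+e^\top u_+,
\]
which gives $|e^\top u_+|=O(N_1(z)+N_2(z))$. Together with the transposed estimates, this yields $a_+=O(\tau g)$ and $b_+=O(a+\tau g)$. Thus $\chi_+=O(\varepsilon_2+\tau/\varepsilon_2)\chi$. Choosing $\varepsilon_2$ and then $\tau$ small makes this at most $\lambda^4\chi/32$, and (iii) follows from (i).
\end{proof}

Fix a small $\tau$, and consider the open subset of $\M$
\[
\mathcal U:=\{X\in\M\mid0<|t|<\tau,\ \eta<K_0|t|^3,\ |\rho-1|<\varepsilon_1,\ \psi<K_1t^2,\ \chi<t^4\}.
\]

\begin{corollary}\label{cor:trap}
Let $\nu\le\tau$. If $\ppgd$ is applied to $f_\nu$ from a point of $\mathcal U$ with initial step sizes in $[1-\tau,1+\tau]$, then its iterates stay in $\mathcal U$ and converge to $A_0$, and $\grad f_\nu$ tends to zero along them.
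\end{corollary}
\begin{proof}
By \eqref{eq:Pe}, $\zeta\le t^4$ on $\mathcal U$. The initial step size is accepted by Lemma~\ref{lem:step}(c). By Lemma~\ref{lem:rec}, $X_+\in\mathcal U$ and $|t_+|\le|t|/2$. On $\mathcal U$, both $X-A_0$ and $\grad f_\nu(X)$ are $O(|t|)$.
\end{proof}

\subsection{The basin of attraction}
The set $\mathcal U$ is thin, but Lemma~\ref{lem:enter} shows that, for $\nu=0$ and $\alpha=1$, it attracts the set
\[
\Omega:=\{X\in\M\mid\norm{X-A_0}<\varepsilon_0^2,\ \eta<\varepsilon_0|t|\}.
\]

\begin{lemma}\label{lem:enter}
Let $\varepsilon_0>0$ be small enough, $\nu=0$, and $\alpha=1$. Every sequence generated by $\ppgd$ from a point of $\Omega$ stays in $\Omega$ and enters $\mathcal U$.
\end{lemma}
\begin{proof}
Here $\theta=\zeta=0$. For $X\in\Omega$, Lemma~\ref{lem:step} gives $t_+=\lambda t(1+O(\varepsilon))$ and $\eta_+=O(|t|\varepsilon)$, where $\varepsilon=O(\norm{X-A_0})$. It also shows that $-E_+/t^2$ is a best rank-one approximation of
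\[
\lambda^2\Pi+(1-2\lambda)H+O(\eta/|t|+\varepsilon).
\]
This matrix is nonzero by Lemma~\ref{lem:H}, so $X_+\in\Omega$. Along the sequence, $X_i\to A_0$ and $\eta_i/|t_i|\to0$. By Lemma~\ref{lem:H},
\[
1-o(1)\le\rho_{i+1}\le(1+o(1))\Big(1+\frac{\max\{\rho_i-4/3,0\}}{\sqrt2}\Big).
\]
Hence $(\rho_i)$ is bounded and converges to $1$. At every accumulation point $(u,v,x,y)$ of $(u_i,v_i,u_{i+1},v_{i+1})$, it follows that $x^\top(\lambda^2\Pi+(1-2\lambda)H)y=(1-\lambda)^2$, where $H$ is formed with $\rho=1$. Thus $x^\top Hy\ge1$, and $x=y\in\im\Pi$. This proves that $\psi_i\to0$. Parts (i), (ii), and (iii) of Lemma~\ref{lem:rec} now give successively $\eta_i<K_0|t_i|^3$, $\psi_i<K_1t_i^2$, and $\chi_i<t_i^4$ for all large $i$.
\end{proof}

\begin{theorem}\label{thm:fail}
Let $r\ge4$, $m=n\ge r+3$, $\beta\in(0,1)$, $c\in(0,\frac12)$, and $\delta,p\in(0,1)$. There exist a quadratic function $f$ whose Hessian has its eigenvalues in $[1-\delta,1+\delta]$ and whose minimizer $A$ has rank $r$, a point $A_0$ of rank $r-1$ that is not B-stationary, a nonempty open set $\mathcal O\subseteq\M$, and numbers $\tau_*,\varrho>0$ such that:
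\begin{enumerate}
\item every sequence generated by $\ppgd$ from a point of $\mathcal O$, with arbitrary initial step sizes in $[1-\tau_*,1+\tau_*]$, stays in $\M$ and converges to $A_0$, and $\grad f$ tends to zero along it;
\item if $\Xi$ has independent standard normal entries, the rank-$r$ truncated SVD of $A+\varrho\Xi$ lies in $\mathcal O$ with probability at least $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\lambda\le\delta$. Call $X\in\M$ \emph{captured} if $\norm{X-A_0}<\varepsilon_0^2$ and every $X_+$ computed with $\nu=0$ and $\alpha=1$ lies in $\Omega$. Let $\mathcal K$ be a compact set of captured points. We claim that there exists $\tau_*\in(0,\tau]$ with the following property. If $\nu\le\tau_*$, the initial step sizes are in $[1-\tau_*,1+\tau_*]$, and $X_0$ lies in the open $\tau_*$-neighborhood $\mathcal O$ of $\mathcal K$ in $\M$, then $\ppgd$ reaches $\mathcal U$ without leaving $\M$.

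Otherwise, take a sequence of runs that violate this property with $\tau_*\to0$. Along a subsequence, their initial points converge to a point of $\mathcal K$. Suppose that their $i$th iterates converge to $X_i\in\M$. Along a further subsequence, their first trial points converge to a truncated SVD $X_{i+1}$ of $X_i-\grad f_0(X_i)$. This point lies in $\Omega$ and satisfies \eqref{eq:armijo} strictly, so these trial points are eventually accepted and in $\M$. By Lemma~\ref{lem:enter}, the limit sequence enters the open set $\mathcal U$ after finitely many iterations. Then so do some of the runs, a contradiction. By the claim and Corollary~\ref{cor:trap}, the first statement holds for $f=f_\nu$ and $A=A_\nu$, for every $\nu\in(0,\tau_*]$.

It remains to choose $\mathcal K$ and $\nu$. Almost surely, $t(\Xi)\ne0$, and the lower right block of $\Xi$ has a unique best rank-one approximation $-\hat\sigma\hat u\hat v^\top$, with $\Pi\hat u$ and $\Pi\hat v$ linearly independent. Fix such a $\Xi$, let $X$ be a truncated SVD of $A_0+\varrho\Xi$, and let $\varrho\to0$. By Lemma~\ref{lem:svd}, $t/\varrho\to t(\Xi)$ and $E/\varrho\to-\hat\sigma\hat u\hat v^\top$. By Lemma~\ref{lem:step} with $\nu=0$ and $\alpha=1$,
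\[
t_+/\varrho\to\lambda t(\Xi),\qquad\eta_+=o(\varrho),\qquad\sigma_+\ge\gamma\sigma\,u^\top Wv-o(\varrho).
\]
The number $2u^\top Wv$ tends to the Gram determinant of $\Pi\hat u$ and $\Pi\hat v$, which is positive. Hence $X$ is captured for all small $\varrho$.

Consequently, for a small fixed $\varrho$, there is a compact set of matrices $\Xi$ of probability at least $p$ on which the truncated SVD of $A_0+\varrho\Xi$ is unique and captured. Let $\mathcal K$ be the set of these truncated SVDs. The truncated SVD is continuous where it is unique. Thus $\mathcal K$ is compact, and the second statement holds once $\nu\in(0,\tau_*]$ is small enough.
\end{proof}

In particular, $\ppgd$ fails with positive probability from every random point with a positive density, such as a product of two Gaussian factors. If $\delta$ and $\tau_*$ are small, Corollary~\ref{cor:rip} applies to the same function with the same $\beta$, $c$, and interval of step sizes, so ARFD converges to $A$ almost surely. The function is well conditioned, but $\sigma_r(A)=\nu$ is small. There is thus no conflict with the guarantees of \cite{WCCL}, whose assumptions involve the condition number of $A$.

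\section{Conclusion}\label{sec:end}
Apocalypses are null events for the Riemannian gradient flow and for ARFD, so a descent method on the variety can reach B-stationary points almost surely without monitoring the rank. They need not be null events for $\ppgd$. Random initialization, even with slightly randomized step sizes, cannot replace the safeguards of \cite{OGA} for that method.

Several questions remain open. The proof of Theorem~\ref{thm:arfd} needs random step sizes and a semialgebraic function, and it does not cover the greedy choice of sides made by RFD. The functions in Theorem~\ref{thm:fail} are structured and require $r\ge4$. That theorem does not decide the behavior of $\ppgd$ for smaller ranks, or when the Hessian is exactly the identity.

\end{document}
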